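\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathcal T}
\def\g{\mathbf g}
\def\x{\mathbf x}
\def\p{\partial}
\def\Hom{\operatorname{Hom}}

\title{Multiplicative structures on Morse complexes by finite-time flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Abbaspour and Laudenbach: counting gradient trees makes each integral Morse complex of a manifold with boundary an $A_\infty$-algebra, unique up to homotopy. The counts are identified with the degrees of maps that respect the handle filtration. No space of trajectories has to be compactified, and no gluing is used.
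\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fukaya \cite{Fu} proposed to define products of all orders on Morse complexes by counting trees of gradient lines. For one function on a closed manifold, this was carried out by Abouzaid \cite{Ab}, Mescher \cite{Me} and Mazuir \cite{Ma}; see \cite{CR} for a recent account and extension. In these works the $A_\infty$-relations are read on the boundary of one-dimensional moduli spaces, which must be compactified by broken trees and oriented. The morphisms of \cite{Ma} need a second family of moduli spaces, modelled on multiplihedra. Abbaspour and Laudenbach \cite{AL} allow a boundary, and replace gluing by an intersection theory of submanifolds with conic singularities. One can also transfer a structure from cochains, as in \cite{KS}, but it then remains to relate the operations to counts of trees.

In this article we prove the theorem of \cite{AL} by elementary homology theory. Its setting comes from \cite{La}. Let $M$ be a compact oriented $n$-manifold. Let $f$ be a Morse function with no critical point on $\p M$ and with $f|_{\p M}$ Morse. A critical point of $f|_{\p M}$ has type $+$ if $f$ increases outwards there. A \emph{positively adapted} vector field $X^+$ has the following properties.
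\begin{itemize}
\item[1)] Its zeros are the critical points of $f$ and those of type $+$. Elsewhere $X^+f>0$.
\item[2)] Along $\p M$ it is tangent near its zeros and points inwards elsewhere.
\item[3)] Near an interior zero it is the standard gradient in Morse coordinates. Near a boundary zero there are coordinates $(\xi,\eta,r)$ with
\[
M=\{r\le0\},\quad f=\mathrm{const}-|\xi|^2+|\eta|^2+r,\quad X^+=-\xi\p_\xi+\eta\p_\eta-r\p_r.
\]
\end{itemize}
A \emph{negatively adapted} field $X^-$ is a positively adapted field for $-f$. When they are Morse--Smale, these fields define complexes $C^+$ and $C^-$ over $\Z$, which compute $H_*(M,\p M)$ and $H_*(M)$.

We treat both at once by setting $(C,X)=(C^+,X^+)$ or $(C^-,-X^-)$. Then $C$ is freely generated by the zeros of $X$. We write $|x|$ for $n$ minus the homological degree of $x$. The differential $m_1x$ counts with signs the orbits of $X$ that reach $x$ from the zeros of degree $|x|+1$.

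The edges of a tree will be decorated by Morse--Smale fields $g_*X$, with $g$ isotopic to the identity. A family of such decorations is \emph{coherent} if it satisfies a transversality condition and is compatible with cutting trees (Definition \ref{coherent}).

\begin{thm}[cf.\ {\cite[Theorem 1.2]{AL}}]\label{main}
Let $C$ be either $C^+$ or $C^-$.
\begin{itemize}
\item[1)] Coherent families exist.
\item[2)] For every coherent family, the differential $m_1$ and the signed counts $m_2,m_3,\dots$ of rigid gradient trees make $C$ an $A_\infty$-algebra.
\item[3)] Any two of these structures are \emph{homotopic}: they are related by an $A_\infty$-morphism whose linear part is the identity of $C$.
\end{itemize}
\end{thm}

Our decorations may depend on the lengths of the edges. Those of \cite{AL} are constant, and are drawn from a \emph{coherent sequence} of diffeomorphisms. We neither need nor reprove the existence of such sequences. The following complement shows that the conclusions of \cite{AL} for these data are recovered as well.

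\begin{thm}\label{constant}
The counts attached to any coherent sequence make $C$ an $A_\infty$-algebra, homotopic to those of Theorem \ref{main}.
\end{thm}

Here is the idea. Flowing from the root to the leaves of a metric tree gives a map from the manifold to its $d$-th power. By transversality, this map raises the handle filtration by at most $d-2$, once it is preceded and followed by the flow for a large finite time $L$. A tree with an edge of length $2L$ gives exactly the composite of two such maps. The $A_\infty$-relations are therefore the boundary formula for the polytope of trees whose edges have length at most $2L$.

Several ingredients are borrowed. The rule for decorating edges and the use of a concordance come from \cite{AL}. Length-dependent perturbations chosen by induction come from \cite{Se,Ab}. The polytopes are Stasheff's \cite{St}, in the cubical form of Boardman and Vogt \cite{BV}. The description of Morse complexes and their chain maps by filtrations is classical \cite{Mi,Pa}. For the binary product, our argument is close to \cite{AZ}, which treats the diagonal as a map of Morse complexes, and to \cite{FMS}, where a long finite flow turns intersections into cubical cup products. The step we add is Lemma \ref{key}, which does the work of both compactness and gluing in all arities.

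The article is organized as follows.

-- Section \ref{prelim} removes the boundary and introduces the filtration.

-- Section \ref{trees} defines the multi-intersections to be counted.

-- Section \ref{coh} proves the key lemma and constructs coherent families.

-- Sections \ref{ori} and \ref{rel} fix the signs and prove the $A_\infty$-relations.

-- Section \ref{conc} proves invariance, which completes the proof of Theorem \ref{main}.

-- Appendix \ref{app} proves Theorem \ref{constant}.

\section{Preliminaries on the handle filtration}\label{prelim}

We use a theorem of Smale \cite[Theorem B]{Sm}. Let a vector field on a compact manifold enter transversely along the boundary, and be a nondegenerate gradient near each zero. Assume that its stable and unstable manifolds meet transversely, and that every infinite half-orbit tends to a zero. Then it is a descending gradient-like field for a Morse function which is constant on the boundary and takes the value $\dim W^u(x)$ at each zero $x$.

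\begin{prop}\label{extend}
The field $X$ extends to a complete Morse--Smale field, with the same zeros and connecting orbits, on an $n$-manifold $N\supset M$ without boundary. It is a descending gradient-like field for a proper Morse function $h$, bounded above or below, with $h(x)=\dim W^u(x)=|x|$ at every zero.
\end{prop}

\begin{proof}
First let $X=X^+$. Extend $f$ and $X$ to an exterior collar $0\le r\le r_0$. Near the boundary zeros, use the coordinate $r$ and the formulas of the model, so that $Xr=-r$ and $Xf\ge-r$ there. On the rest of a thin collar, $Xr\le cr$ and $Xf\ge1/c$ for some $c>0$. Put $\lambda=c(c+1)$ and $\rho=re^{-\lambda f}$. If $r_0$ is small, then on the whole collar
\[
X\rho=e^{-\lambda f}(Xr-\lambda r\,Xf)\le-c'r
\]
for some $c'>0$. So $X$ enters $M'=M\cup\{\rho\le\varepsilon\}$ transversely for small $\varepsilon>0$, and has no new zero. Extend $\rho$ by $0$ on $M$. The continuous function $f-2\rho/c'$ increases strictly along nonconstant orbits, so every infinite half-orbit in $M'$ tends to a zero. The unstable manifolds still lie in $M$. Hence the connecting orbits and their transversality are unchanged.

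Smale's theorem gives $h$ on $M'$. Attach $\p M'\times[0,\infty)$, extend $X$ as the inward translation field, and extend $h$ properly. For $X=-X^-$, apply this to $(-f,X^-)$ and replace $h$ by $n-h$.
\end{proof}

From now on we use only these properties of $(N,X,h)$. The flow of $X$, and its diagonal action on $N^d$, are denoted by $\phi^s$.

If $h$ is unbounded below, which happens only for $C^-$, we add to $N$ its point at infinity and keep the name $N$. We set $h(\infty)=-\infty$ and count $\infty$ as a zero of degree $0$. Its unstable manifold is $\{\infty\}$, and its stable manifold is the open set of points that flow to it. Smooth families of diffeomorphisms extend continuously by fixing $\infty$. In all cases, the stable manifolds now cover $N$.

\begin{para}{\bf The filtration.}
For $0\le q\le n$ let $N_q$ be the compact set $\{h\le q+\frac12\}$, and let $N_{-1}=\emptyset$. For any $q$, and any sequence of zeros $\x=(x_1,\dots,x_d)$, put
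\[
(N^d)_q=\bigcup_{q_1+\dots+q_d\le q}N_{q_1}\times\dots\times N_{q_d},\qquad
W^s(\x)=\prod_j W^s(x_j),
\]
and $|\x|=\sum|x_j|$. Since $h$ is proper, self-indexing and decreasing along orbits, the following hold.
\begin{itemize}
\item[(a)] As $s\to+\infty$, the compact sets $\phi^s(N_q)$ decrease to $U_q=\bigcup_{|y|\le q}W^u(y)$. They therefore enter every neighborhood of $U_q$.
\item[(b)] If $|\x|\le q$, every point of $W^s(\x)$ flows into the interior of $(N^d)_q$ and stays there.
\item[(c)] If $|\x|=q$, then $W^s(\x)$ misses $(N^d)_{q-1}$ and meets $(N^d)_q$ in a compact set.
\end{itemize}
\end{para}

\begin{defn}
A map $\Psi:N\to N^d$ has \emph{shift at most $s$} if $\Psi(N_q)\subset(N^d)_{q+s}$ for all $q\le n$.
\end{defn}

Write $\Psi'\circ_i\Psi''$ for the map which applies $\Psi'$ and then applies $\Psi''$ to the $i$-th coordinate. Bounds on the shift add under $\circ_i$. The forward flow has shift at most $0$.

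\begin{para}{\bf The complex of the filtration.}\label{complex}
Orient each $W^u(x)$; this co-orients $W^s(x)$. We recall the classical description of the Morse complex \cite[\S\S3, 7]{Mi}. The homology of $(N_q,N_{q-1})$ lies in degree $q$, where it is the free group $E_q$ on the discs
\[
D_y=W^u(y)\smallsetminus\operatorname{int}N_{q-1},\qquad |y|=q.
\]
The coefficient of $x$ in a relative cycle is its intersection number with $W^s(x)$. The boundary $\p:E_q\to E_{q-1}$ of the triple counts connecting orbits, and $E$ computes $H_*(N)$. The point $\infty$ is no exception, because its component in $N_0$ is a cone. By the K\"unneth formula, the filtration of $N^d$ gives the complex $E^{\otimes d}$. The coefficient of $x_1\otimes\dots\otimes x_d$ is the intersection number with $W^s(\x)$.

Let $A=\Hom(E,\Z)$, with the dual basis. We use Koszul's rule throughout. In particular, $u^*\alpha=(-1)^{|u||\alpha|}\alpha\circ u$ and $(uv)^*=(-1)^{|u||v|}v^*u^*$. Put $m_1=-\p^*$. The zeros other than $\infty$ span a subcomplex of $A$, which is $C$. Indeed, as $M$ is oriented, one may orient stable or unstable manifolds indifferently. The resulting conventions for the differential differ by signs that depend only on the degree, and we absorb these into the orientations.
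\end{para}

\section{Trees and multi-intersections}\label{trees}

For $d\ge2$, let $\T_d$ be the space of planar rooted trees with $d$ leaves, vertices of valency at least $3$, and a length in $[0,\infty)$ on each interior edge. Edges of length $0$ are collapsed. There is one open cell for each combinatorial type, and one closed orthant of dimension $d-2$ for each binary type. Let $K_d(R)$ be the compact set of trees whose lengths are at most $R$. We draw the root at the bottom.

Let $G$ be the group of smooth isotopies $g=(g^u)_{0\le u\le1}$ of $N$ with $g^0=\mathrm{Id}$. It acts on $N$ through $g^1$. For $c\in[0,1]$, let $c\cdot g$ be the shortened isotopy $(g^{cu})_u$.

\begin{defn}
A \emph{decoration} of arity $d$ is a map $\g=(g_1,\dots,g_d):\T_d\to G^d$, smooth on each closed orthant, with $g_1=1$. An edge of $T$ carries the field $X_j=g_j(T)_*X$, where $j$ is the leftmost leaf above that edge.
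\end{defn}

Place a point $z\in N$ at the lowest vertex of $T$. Move it up each interior edge by the flow of the field on that edge, for a time equal to the length. This gives a point $z_j$ at the foot of the $j$-th leaf. Put
\[
\Phi_T(z)=(g_1^{-1}z_1,\dots,g_d^{-1}z_d).
\]
An edge of length $0$ has no effect, so $\Phi:\T_d\times N\to N^d$ is continuous.

\begin{defn}
The \emph{multi-intersection} with entries $\x$ and output $y$ is
\[
I(\x;y)=\{(T,z)\in\T_d\times W^u(y)\mid\Phi_T(z)\in W^s(\x)\}.
\]
Its \emph{expected dimension} is $d-2+|y|-|\x|$. The decoration is \emph{admissible} if, whenever this number is at most $0$, the restriction of $\Phi$ to the product of each open cell with $W^u(y)$ is transverse to $W^s(\x)$.
\end{defn}

Thus $I(\x;y)$ is the set of trees of orbits whose root comes from $y$ and whose $j$-th leaf tends to the zero $g_j(x_j)$ of $X_j$. For an admissible decoration, it is empty in negative expected dimension. In expected dimension $0$ it is discrete and consists of binary trees. The output $\infty$ imposes no condition, since $I(\x;\infty)$ is empty unless every entry is $\infty$.

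\section{Coherence}\label{coh}

Cutting an interior edge of $T\in\T_d$ gives a lower tree $T'\in\T_{d'}$ and an upper tree $T''\in\T_k$, with $d'+k=d+1$. Say that the edge becomes the $i$-th leaf of $T'$. Write $\g(T')=(\alpha_1,\dots,\alpha_{d'})$ and $\g(T'')=(\beta_1,\dots,\beta_k)$.

\begin{defn}\label{coherent}
Decorations of the various arities obey the \emph{cutting rule} if there are constants $R_d>0$ such that
\begin{equation}\label{cut}
\g(T)=(\alpha_1,\dots,\alpha_{i-1},\ \alpha_i\beta_1,\dots,\alpha_i\beta_k,\ \alpha_{i+1},\dots,\alpha_{d'})
\end{equation}
whenever the cut edge has length at least $R_d$. A \emph{coherent family} consists of one admissible decoration in each arity $d\ge2$, obeying the cutting rule.
\end{defn}

Suppose that (\ref{cut}) holds for an edge of length $\tau$. That edge carries $(\alpha_i)_*X$, and the fields above it are the images by $\alpha_i$ of those of $T''$. Hence $\Phi_T=\Phi_{T'}\circ_i(\Phi_{T''}\phi^\tau)$. Given $L>0$, define
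\[
\Psi_T=\phi^L\,\Phi_T\,\phi^L .
\]
Then
\begin{equation}\label{compose}
\Psi_T=\Psi_{T'}\circ_i(\Psi_{T''}\,\phi^{\tau-2L}).
\end{equation}
A bound on the shift of $\Psi_T$ persists when $L$ increases.

\begin{lemma}\label{key}
Let decorations of arities at most $d$ obey the cutting rule, and let those of arity less than $d$ be admissible. The following hold for all large $L$.
\begin{itemize}
\item[1)] If $T\in\T_d$ has an edge of length at least $2L$, then $\Psi_T$ has shift at most $d-3$. Such a tree occurs in no multi-intersection of expected dimension at most $0$.
\item[2)] If the decoration of arity $d$ is also admissible, then $\Psi_T$ has shift at most $d-2$ for every $T\in\T_d$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $d$. For $d=2$, item 1) is empty.

1) Take $2L\ge R_d$, with $L$ large enough for item 2) in lower arities. By (\ref{compose}), the shift is at most $(d'-2)+(k-2)=d-3$. If $(T,z)\in I(\x;y)$, then $\Psi_T$ sends $\phi^{-L}z\in N_{|y|}$ into $W^s(\x)$. By (c), this forces $|\x|\le|y|+d-3$.

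2) Fix $L_0$ for which 1) holds. Only the trees in the compact set $K=K_d(2L_0)$ remain. The multi-intersections of negative expected dimension are empty. So the compact set $\Phi(K\times U_q)$ is covered by the $W^s(\x)$ with $|\x|\le q+d-2$. By (b), for some $L_1$,
\[
\phi^{L_1}\Phi(K\times U_q)\subset\operatorname{int}\,(N^d)_{q+d-2}.
\]
As $K$ is compact, this remains true with $U_q$ replaced by a neighborhood. By (a), that neighborhood contains $\phi^L(N_q)$ for large $L\ge L_1$. There are only finitely many values of $q$.
\end{proof}

\begin{prop}\label{exist}
Coherent families exist.
\end{prop}

\begin{proof}
We need a cut-off function and a supply of perturbations. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\chi_R(T)$ be the product of the $\chi(\tau-R)$ over the edge lengths $\tau$ of $T$.

Next, embed $N$ (without $\infty$) properly in a Euclidean space, with tubular retraction $\pi$. For $|v|<1$ put $\theta_v(z)=\pi(z+\epsilon(z)v)$. If the smooth function $\epsilon\ge0$ is small in the Whitney $C^1$ topology, these maps are diffeomorphisms. The isotopy $(\theta_{uv})_u$ makes $\theta_v$ an element of $G$. The map $v\mapsto\theta_v(z)$ is a submersion wherever $\epsilon(z)>0$. Here we take $\epsilon>0$ everywhere.

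Assume that the family is constructed in arities less than $d$.

\smallskip
\noindent{\sc Step 1: extension.}
Take $R>0$ larger than the previous constants $R_k$. On the open set of trees with an edge longer than $R$, formula (\ref{cut}) prescribes a value $\tilde\g(T)$. It does not depend on the edge: if two edges are long, the rule in lower arities allows us to cut both, and the result is the same in either order. Set $\g=(1-\chi_R)\cdot\tilde\g$ on this open set and $\g=1$ elsewhere. This decoration obeys the cutting rule.

\smallskip
\noindent{\sc Step 2: transversality.}
Take $L$ from Lemma \ref{key}, item 1). For $j\ge2$, replace $g_j(T)$ by $g_j(T)\theta_{cv_j}^{-1}$, where $c=\chi_{2L}(T)$. The cutting rule still holds, with a larger $R_d$. Where $c=0$ nothing has changed, and there is no intersection to consider. Where $c>0$, the components of $\Phi_T(z)$ are
\[
\phi^{s_1}(z)\qquad\text{and}\qquad\phi^{s_j}\,\theta_{cv_j}\,g_j^{-1}(w_j)\quad(j\ge2).
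\]
Here $s_j$ is the total length of the interior edges that carry $X_j$, and $w_j$ is the point where the branch carrying $X_j$ begins. This point depends only on $T,z,v_2,\dots,v_{j-1}$.

The first component is transverse to $W^s(x_1)$ as $z$ varies in $W^u(y)$, by the Morse--Smale condition. The $j$-th is submersive in $v_j$. The system is triangular, so the map of $(T,z,v_2,\dots,v_d)$ is transverse to $W^s(\x)$ over each cell. By Sard's theorem, almost every $(v_2,\dots,v_d)$ gives an admissible decoration.
\end{proof}

\begin{rem}
With small $v_j$, the fields $X_j$ are as close to $X$ as we wish up to any given arity, although we never use this. For $C^+$, suppose that the stable manifolds are transverse to $\p M$, as in \cite{AL}. Then flows of fields tangent to $\p M$ can serve as the $\theta_v$, and all the trees lie in $M$.
\end{rem}

\section{Orientations}\label{ori}

For $T\in\T_d$, let $a_i$ be the distance from the lowest vertex to the vertex where the leaves $i$ and $i+1$ separate. The indices at which $a_i$ is minimal determine the lowest vertex, and the rest of the tree is recovered recursively. So $T\mapsto(a_1,\dots,a_{d-1})$ is a piecewise linear homeomorphism
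\[
\T_d\cong\R^{d-1}/\R(1,\dots,1).
\]
Orient $\T_d$ so that $\R(1,\dots,1)\times\T_d=\R^{d-1}$. Each point of a zero-dimensional multi-intersection now has an intersection sign. Moreover $K_d=K_d(2L)$ is a sum of oriented cubes.

\begin{lemma}\label{boundary}
We have
\[
\p K_d=-\sum_{j+k+l=d,\ 2\le k<d}(-1)^{j+kl}\,K_{j+1+l}\times K_k ,
\]
where the second tree is grafted on the $(j+1)$-th leaf of the first by an edge of length $2L$.
\end{lemma}

\begin{proof}
The faces where a length vanishes cancel in pairs, because $\T_d$ is an oriented manifold. The other faces are those listed. Near such a face, the upper tree accounts for the $k-1$ coordinates $a_{j+1},\dots,a_{j+k-1}$. Moving them past the last $l$ coordinates gives
\[
\R\times\T_d=(-1)^{(k-1)l}\,(\R\times\T_{j+1+l})\times(\R\times\T_k).
\]
The second factor $\R$ on the right lengthens the grafting edge, so it points outwards. Moving it in front of $\T_{j+1+l}$ contributes $(-1)^{j+l-1}$.
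\end{proof}

\section{The $A_\infty$-relations}\label{rel}

Fix a coherent family and an arity $d$. Choose $L$ so that Lemma \ref{key} applies, and $2L\ge R_k$, in every arity $k\le d$. Then $\Psi$ is a map of pairs
\[
(K_d,\p K_d)\times(N_q,N_{q-1})\longrightarrow\bigl((N^d)_{q+d-2},(N^d)_{q+d-3}\bigr).
\]
It defines a map of degree $d-2$,
\[
\Delta_d:E\to E^{\otimes d},\qquad\Delta_d(c)=\Psi_*(K_d\times c).
\]

\begin{prop}\label{count}
If $|\x|=|y|+d-2$, then $I(\x;y)$ is finite. Its signed count $\#I(\x;y)$ is the coefficient of $x_1\otimes\dots\otimes x_d$ in $\Delta_d(y)$. In particular, $\Delta_d$ does not depend on $L$.
\end{prop}

\begin{proof}
The map $(T,z)\mapsto(T,\phi^{-L}z)$ identifies $I(\x;y)$, with its signs, with the preimage of $W^s(\x)$ under $\Psi$ in $\T_d\times W^u(y)$. By Lemma \ref{key}, $\Psi$ takes its values on this space in $(N^d)_{|\x|}$. Outside the interior of $K_d\times D_y$, it takes them in $(N^d)_{|\x|-1}$. By (c), the preimage is a compact subset of that interior, and by transversality it is finite. Its signed count is the intersection number of $\Psi(K_d\times D_y)$ with $W^s(\x)$, which is the required coefficient by \ref{complex}.
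\end{proof}

Put $m_d=\Delta_d^*:A^{\otimes d}\to A$. It has degree $2-d$, and explicitly
\[
m_d(x_1,\dots,x_d)=(-1)^{d|\x|+\sum_{i<j}|x_i||x_j|}\sum_{|y|=|\x|+2-d}\#I(\x;y)\,y .
\]

\begin{thm}\label{relations}
For every $d\ge1$, with the signs of \cite{Ke},
\[
\sum_{j+k+l=d}(-1)^{j+kl}\,m_{j+1+l}(1^{\otimes j}\otimes m_k\otimes1^{\otimes l})=0 .
\]
Moreover $C$ is an ideal of $A$, and hence an $A_\infty$-algebra.
\end{thm}

\begin{proof}
For $d=1$ this says $\p^2=0$. For $d\ge2$, apply $\Psi$ to
\[
\p(K_d\times c)=\p K_d\times c+(-1)^dK_d\times\p c .
\]
Put $d'=j+1+l$. On the face $K_{d'}\times K_k$, formula (\ref{compose}) reads $\Psi_T=\Psi_{T'}\circ_{j+1}\Psi_{T''}$. This is a composite of the maps of pairs that define $\Delta_{d'}$ and $\Delta_k$. By naturality of the cross product, the image of $K_{d'}\times K_k\times c$ is a relative cycle of class
\[
(-1)^{kd'}(1^{\otimes j}\otimes\Delta_k\otimes1^{\otimes l})\Delta_{d'}(c).
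\]
The sign comes from exchanging $K_{d'}$ and $K_k$. Lemma \ref{boundary} now gives
\[
\p\Delta_d-(-1)^d\Delta_d\,\p=-\sum_{\substack{j+k+l=d\\2\le k<d}}(-1)^{j+kl+kd'}(1^{\otimes j}\otimes\Delta_k\otimes1^{\otimes l})\Delta_{d'} .
\]
Take transposes. On the right, the factor $(-1)^{kd'}$ disappears. Since $m_1=-\p^*$, the left side becomes
\[
m_1m_d+(-1)^{d-1}\sum_{j+1+l=d}m_d(1^{\otimes j}\otimes m_1\otimes1^{\otimes l}).
\]
These are the terms $k=d$ and $k=1$ of the relation. Finally, the output $\infty$ occurs only when all entries are $\infty$, so $C$ is an ideal.
\end{proof}

\begin{rem}\label{unit}
For $d=2$, the map $\Psi$ is homotopic to the diagonal. So $m_2$ induces the cup product of $N$, with any coefficients. The first component of $\Psi$ is $\phi^{2L}$, which induces the identity of $E$. Hence $m_2(a,e)=a$, where $e\in A$ is the augmentation cocycle.
\end{rem}

\section{Concordance and homotopy}\label{conc}

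Let $\g$ and $\g'$ be coherent families, with operations $m_d$ and $m'_d$. On $S^1=\R/2\Z$, take a self-indexing Morse function with minima $0,1$ and maxima $\pm\frac12$, and a descending gradient-like field. Add these to $h$ and $X$ on $\hat N=N\times S^1$. The product is formed before adding a point at infinity. It has the properties listed in Proposition \ref{extend}, so the preceding sections apply to it. Put $S=N\times\{0,1\}$.

\begin{prop}\label{concordance}
There is a coherent family on $\hat N$ whose isotopies preserve $N\times\{0\}$ and $N\times\{1\}$, and restrict there to $\g$ and $\g'$.
\end{prop}

\begin{proof}
Let $\mu$ be a narrow bump function with $\mu(0)=1$. Let $\bar\g$ act on $N\times\{s\}$ by $\mu(s)\cdot\g$ near $s=0$, by $\mu(s-1)\cdot\g'$ near $s=1$, and trivially elsewhere. We repeat the proof of Proposition \ref{exist} with two changes.

In Step 1, take $R$ larger also than the constants $R_d$ of $\g$ and $\g'$. Then $\bar\g^{-1}\tilde\g$ is the identity on $S$. We use the decoration $\bar\g\,\bigl((1-\chi_R)\cdot(\bar\g^{-1}\tilde\g)\bigr)$, which equals $\bar\g$ on trees without a long edge.

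In Step 2, take $\epsilon$ vanishing exactly on $S$. All the flows and isotopies preserve $S$, so a tree lies either in $S$ or in its complement. In the complement, Sard's theorem applies as before. For $i=0,1$, the unstable manifold of $(y,i)$ is $W^u(y)\times\{i\}$. Near $N\times\{i\}$, each stable manifold that meets it is the product of some $W^s(x)$ with an open arc. So the multi-intersections in $S$ are those of $\g$ and $\g'$. They are already transverse, and have the same signs.
\end{proof}

We now have an $A_\infty$-algebra for $\hat N$. A tree rooted in $N\times[0,1]$ stays there, so the generators $(x,-\frac12)$ span an ideal. Let $B$ be the quotient. By the last part of the proof above, keeping only the generators $(x,i)$ and $\infty$ defines strict morphisms
\[
(A,m)\xleftarrow{\ \pi_0\ }B\xrightarrow{\ \pi_1\ }(A,m').
\]
The differential of $B$ is that of a product with an interval. Thus $\sigma_1(x)=(x,0)+(x,1)$, with $\sigma_1(\infty)=\infty$, is a chain map, and $\pi_0\sigma_1=\pi_1\sigma_1=\mathrm{Id}$. The kernel of $\pi_0$ is spanned by the $(x,1)$ and $(x,\frac12)$. It is the cone of the identity of $C$, and so it is contractible.

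\begin{para}{\bf The obstruction argument.}\label{obstruction}
We recall a standard device; see \cite[Appendix B]{LH}. An $A_\infty$-structure is a square-zero coderivation $b$ on the coalgebra of words in $A[1]$. Any sequence of $d$-linear maps $F_d$ of degree $1-d$ between two such algebras defines a coalgebra map $F$. Its defect $\Theta=b'F-Fb$ is a coderivation along $F$. It is therefore determined by its component $\delta$ with values in one-letter words, and it satisfies
\begin{equation}\label{defect}
b'\Theta+\Theta b=0 .
\end{equation}
Suppose that $\delta$ vanishes on words of length less than $d$. Then (\ref{defect}) says that its restriction to length $d$ is a cycle in the complex of $d$-linear maps. Changing $F_d$ changes this cycle by an arbitrary boundary.
\end{para}

\begin{prop}\label{homotopy}
There is an $A_\infty$-morphism $F:(A,m)\to(A,m')$ such that $F_1=\mathrm{Id}$ and $F_d$ takes its values in $C$ for $d\ge2$.
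\end{prop}

\begin{proof}
We extend $\sigma_1$ to an $A_\infty$-morphism $\sigma:(A,m)\to B$ whose higher components take values in $\ker\pi_0$. Suppose this is done below arity $d$, and provisionally set $\sigma_d=0$. Since $\pi_0$ is strict and $\pi_0\sigma=\mathrm{Id}$, the defect in arity $d$ is a cycle of $\Hom(A^{\otimes d},\ker\pi_0)$. This complex is contractible, so a choice of $\sigma_d$ in it removes the defect. Put $F=\pi_1\sigma$, and note that $\pi_1(\ker\pi_0)=C$.
\end{proof}

The restriction of $F$ to $C$ is the required homotopy. With Proposition \ref{exist} and Theorem \ref{relations}, this proves Theorem \ref{main}. A morphism with linear part the identity is invertible, so homotopy is an equivalence relation.

\appendix
\section{Complements on constant decorations}\label{app}

Let $(\gamma_i)_{i\ge0}$ be a sequence in $G$. A finite set $J=\{i_1<\dots<i_d\}$ gives the constant decoration $\g_J=(\gamma_{i_1}^{-1}\gamma_i)_{i\in J}$. Up to the action of $\gamma_{i_1}$, its trees follow the fields $(\gamma_i)_*X$, $i\in J$. We call the sequence \emph{coherent} if every $\g_J$ is admissible and its counts depend only on $|J|$. For $C^-$, this includes the entry $\infty$.

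This covers the sequences of \cite[Definition 5.3]{AL}, which are set up for $C^+$. They consist of diffeomorphisms of $M$ isotopic to the identity, and we extend the isotopies to $N$. There, equality of the counts is secured by an isotopy of admissible data from $\g_J$ to $\g_{\{0,\dots,d-1\}}$. In our terms, Lemma \ref{key} holds uniformly along a compact path on which a finite sequence and its subsequences stay admissible. So $\Psi$ changes by a homotopy of maps of pairs, and the counts do not change.

\begin{para}{\bf Labels.}
Sections \ref{coh} to \ref{conc} extend to decorations that depend on a set $J$ of labels, carried in increasing order by the leaves. When a tree is cut, $T''$ keeps its labels and the new leaf of $T'$ receives the least of them. Two cuts still commute. Each induction on $d$ becomes an induction on $|J|$, in which the step for $J$ involves only its finitely many subsets. The constants $R$ and $L$ depend on $J$, and nothing else changes.

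The $\g_J$ above satisfy (\ref{cut}) for all lengths. For a coherent sequence, the operations $m_d$ do not depend on the labels. So Theorem \ref{relations} gives the $A_\infty$-relations, which is the first assertion of Theorem \ref{constant}.

Let $m'$ come from a coherent family, viewed as a labelled one. Proposition \ref{homotopy} gives maps $F_J:A^{\otimes|J|}\to A$ that satisfy the morphism equations with labels. They equal the identity for $|J|=1$, and take values in $C$ otherwise. To express the equations, consider words
\[
w=(i_0)\,a_1\,(i_1)\cdots a_d\,(i_d),\qquad 0\le i_0<\dots<i_d,\quad a_j\in A[1],
\]
in which each letter is labelled by the index on its left. The differential $b$ multiplies consecutive letters and erases the indices between them. Put $\bar F(w)=F_{\{i_0,\dots,i_{d-1}\}}(a_1,\dots,a_d)$. Let $F$ cut a word at its indices in all possible ways and apply $\bar F$ to each piece. Then $b'F=Fb$.
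\end{para}

It remains to remove the labels from $F$. That a unital algebra can be recovered from such directed data is the principle behind the Abouzaid--Seidel localization construction; see \cite{GPS}. We give a direct argument. Let
\[
Q=\prod_{d\ge0}\ \prod_{0<i_1<\dots<i_d}\Hom\bigl(A[1]^{\otimes d},C[1]\bigr)
\]
be the space of $C[1]$-valued linear functions of the words that start with $(0)$, the empty word included. Its differential is
\[
(Du)(w)=\sum_{w=w_0w_1\cdots w_r}b'_{r+1}\bigl(u(w_0),\bar F(w_1),\dots,\bar F(w_r)\bigr)-(-1)^{|u|}u(bw).
\]
Here $r\ge0$, only $w_0$ may be empty, and $b'_{r+1}$ is the shifted form of $m'_{r+1}$. We have $D^2=0$ because $b^2=0$, $b'^2=0$ and $b'F=Fb$.

\begin{lemma}\label{acyclic}
The complex $Q$ is contractible.
\end{lemma}

\begin{proof}
Since $A$ has finite rank, $Q$ is the dual of a complex $P$ of free abelian groups. Such a complex is contractible if it is acyclic over every field. Fix a field, and filter $P$ by $d$. By Remark \ref{unit}, $m_2$ and $m'_2$ induce the same unital algebra structure on $H=H^*(A)$, and $\Lambda=H^*(C)^*$ is a unital left $H$-module. The first page of the spectral sequence is the complex $P(\Lambda)$ spanned by the words
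\[
a_1\,(i_1)\cdots a_d\,(i_d)\,\lambda,\qquad a_j\in H,\quad\lambda\in\Lambda,\quad 0<i_1<\dots<i_d .
\]
Its differential is the signed sum of the ways to erase one index and multiply its two neighbors.

We show that $P(\Lambda)$ is acyclic for every unital graded module $\Lambda$. For $\Lambda=H$, a cycle $z$ is the boundary of $\pm z\,(i)\,e$, where $i$ exceeds all the indices in $z$. In general, write $\Lambda$ as the quotient of a free module by a submodule $\Lambda'$. The functor $P$ is exact, so $H_d(P(\Lambda))\cong H_{d-1}(P(\Lambda'))$. Induction on $d$ concludes.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{constant}]
Enlarge the set of words by allowing a prefix of $k$ letters from $C[1]$:
\[
(0)\,c_1\,(0)\cdots c_k\,(0)\,a_1\,(i_1)\cdots a_d\,(i_d),\qquad d\ge0 .
\]
The same rule defines $b$ on these words, and $b^2=0$ because the operations do not depend on the labels. We extend $\bar F$ by induction on $k\ge1$, with components $u_k\in\Hom(C[1]^{\otimes k},Q)$, so that $b'F=Fb$ still holds.

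Suppose that the defect $\delta$ of \ref{obstruction} vanishes on words with fewer than $k$ prefix letters. On words with $k$ prefix letters it takes values in $C[1]$, because $C$ is an ideal and the higher $F_J$ land in $C$. Evaluate the one-letter component of (\ref{defect}) on such a word. A term survives only if the argument of $\delta$ still has $k$ prefix letters. The surviving terms say exactly that $\delta$ is a cycle of $\Hom(C[1]^{\otimes k},Q)$. Changing $u_k$ changes this cycle by an arbitrary boundary. By Lemma \ref{acyclic}, we can make it vanish.

On the words with $d=0$, the $u_k$ form an ordinary $A_\infty$-morphism $\psi:(C,m)\to(C,m')$. We have $m_1e=0$ and $m_2(c,e)=m'_2(c,e)=c$. So the equation for the word $(0)\,c\,(0)\,e\,(1)$ says that $\psi_1$ is chain homotopic to the identity. Evaluation on the empty word is a surjective chain map $Q\to C[1]$. We may therefore lift this homotopy and add its boundary to $u_1$, before choosing $u_2,u_3,\dots$, so that $\psi_1=\mathrm{Id}$.
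\end{proof}

\end{document}
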